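\documentclass[12pt,leqno]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\def\O{{\cal O}}
\def\w{\dot{w}}
\def\s{\dot{s}}
\def\rk{{\rm rk}}
\def\pf{\noindent{\bf Proof. }}
\def\fine{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Spherical conjugacy classes and involutions:\\ a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Carnovale, a conjugacy class of a connected reductive group is
spherical exactly when all the Bruhat cells that it meets are indexed by
involutions. We give a short proof of both implications. It involves no case
analysis and no computation with commutators, and it is valid over an
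algebraically closed field of any characteristic.
\end{abstract}

\noindent{\bf Key words:} spherical conjugacy class, Bruhat cell, involution,
Steinberg variety

\noindent{\bf MSC:} 20G15; 20E45; 20F55; 14M27

\section*{Introduction}

A connected reductive algebraic group $G$ is partitioned into conjugacy
classes and, once a Borel subgroup $B$ is chosen, into the Bruhat cells $BwB$
indexed by the Weyl group $W$. The way in which the two partitions meet
reflects the geometry of the classes. Steinberg's cross-section of the regular
classes lies in the cell of a Coxeter element (\cite{regular}), and the cells
met by more general classes have been investigated in \cite{EG} and \cite{CLT}.

A class $\O$ is spherical if it contains a dense $B$-orbit. Let $z_\O\in W$
index the cell that meets $\O$ in a dense subset. Cantarini, Carnovale and
Costantini proved over the complex numbers, by way of a classification, that
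$\O$ is spherical if and only if $\dim\O=\ell(z_\O)+\rk(1-z_\O)$ (\cite{ccc}).
This criterion was extended to good odd characteristic in \cite{gio1} and to
every characteristic in \cite{cost}, and Lu found a short proof in
characteristic zero (\cite{lu}).

A second criterion is due to Carnovale. In zero or good odd characteristic she
showed that a spherical class meets only cells of involutions
(\cite[Theorem 2.7]{gio1}), and then that no other class has this property
(\cite[Theorem 5.7]{gio2}). Her proof of the first implication, later
shortened in \cite[\S 4]{gio3}, rests on Knop's action of $W$ on the set of
$B$-orbits and on Springer's theory of subexpressions for such orbits. The
second implication is much harder. Its proof in \cite{gio2} uses the list of
the possible $z_\O$, a separate treatment of $G_2$, matrix computations in
types $B_n$ and $C_n$, and a construction of elements of the centralizer root
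by root. The twisted version in \cite{gio3} also proceeds by cases. Costantini
observed that both arguments remain valid when the characteristic is not $2$,
and he treated characteristic $2$ through a classification of the spherical
classes (\cite{cost}). Our purpose is to give a short and uniform proof of
Carnovale's criterion, in the following generality.

\medskip

\noindent{\bf Theorem} {\em Let $\O$ be a conjugacy class of a connected
reductive algebraic group over an algebraically closed field of arbitrary
characteristic. Then $\O$ is spherical if and only if $w^2=1$ whenever
$\O\cap BwB\neq\emptyset$.}

\medskip

The harder implication comes from a dimension count. Put
$d(w)=\ell(w)+\rk(1-w)$ and suppose that $\O$ meets only cells of involutions.
Conjugation by a minimal parabolic subgroup moves $\O\cap BwB$ into a lower
cell. Such a move lowers $d$ by exactly $2$ and the dimension of the
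intersection by at most $1$. Starting from $z_\O$ we therefore reach
$\O\cap B$ having lost at most $\frac12d(z_\O)$ dimensions. By a classical
inequality of Steinberg, at least $\frac12\dim\O$ dimensions must have been
lost. Hence $\dim\O\leq d(z_\O)$. As every $B$-orbit in $Bz_\O B$ has dimension
at least $d(z_\O)$, the class is spherical.

The ingredients of this count are known. The bound for $B$-orbits comes from
\cite{ccc} and the bound for $\O\cap B$ from \cite{desing}. The descent through
involutions by means of minimal parabolic subgroups goes back to the work of
Springer and Richardson on symmetric varieties (\cite{results,RS}), and similar
moves are applied to conjugacy classes in \cite{EG,gio1,gio2,CLT}. What appears
to be new is their combination, and the induction on $\dim G$ that we use for
the other implication. We prove all of these ingredients below. Apart from
textbook material, the only result that we quote is the finiteness of the
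number of $B$-orbits in a spherical homogeneous space, and it is needed only
for the easier implication.

The notation and the standard facts are collected in \S\ref{prelim}. In
\S\ref{cells} we bound the dimension of a $B$-orbit and describe one step of
the descent. The dimension count is carried out in \S\ref{maximal}. In
\S\ref{tori} we prove that a spherical class meets only cells of involutions,
and we state the Theorem together with the dimension formula, which comes out
of the same proof.

\section{Preliminaries}\label{prelim}

Throughout, $k$ is an algebraically closed field and $G$ is a connected
reductive group over $k$. We fix a Borel subgroup $B=TU$, with maximal torus
$T$ and unipotent radical $U$. The roots, positive roots and simple roots form
the sets $\Phi\supset\Phi^+\supset\Delta$, and $N=|\Phi^+|=\dim G/B$. A root
$\alpha$ has coroot $\alpha^\vee$, reflection $s_\alpha$ and root subgroup
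$X_\alpha=\{x_\alpha(c)~|~c\in k\}$. For each $w\in W$ we fix a representative
$\w\in N_G(T)$, and we put
$$d(w)=\ell(w)+\rk(1-w),$$
where $\ell$ is the length and the rank is taken in the reflection
representation. The identity counts as an involution.

We write $g.x=gxg^{-1}$. For a subgroup $H$ of $G$, the orbit of $x$ is $H.x$
and its centralizer in $H$ is $H_x$. The group $T^w$ of fixed points of $w$ in
$T$ has dimension $\dim T-\rk(1-w)$.

We use the following facts on the Bruhat decomposition
(\cite[\S 8.3]{springer}). Let $U^w$ and $U_w$ be generated by the $X_\alpha$
with $\alpha>0$ and with $w^{-1}\alpha<0$ and $w^{-1}\alpha>0$, respectively.
Then $U=U^wU_w$, the map $(u,t,v)\mapsto u\w tv$ is an isomorphism of varieties
$U^w\times T\times U\to BwB$, and
\begin{equation}\label{inter}
B\cap\w B\w^{-1}=TU_w,\qquad \dim U_w=N-\ell(w).
\end{equation}
Let $\alpha\in\Delta$ and $s=s_\alpha$. We have $ws<w$ if and only if
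$w\alpha<0$, and $sw<w$ if and only if $w^{-1}\alpha<0$. Moreover,
\begin{equation}\label{mult}
BsB\cdot BwB\subset BwB\cup BswB,\qquad BsB\cdot BwB=BswB\ \mbox{ if }\ sw>w,
\end{equation}
and likewise for multiplication by $BsB$ on the right. The minimal parabolic
subgroup $P_\alpha=B\cup BsB=B\cup X_\alpha\s B$ has unipotent radical $U_s$,
which acts trivially on $P_\alpha/B\cong{\mathbb P}^1$.

If $S$ is a subtorus of $T$, its centralizer $M$ in $G$ is connected and
reductive, and $B\cap M$ is a Borel subgroup of $M$
(\cite[6.4.7, 7.6.4]{springer}).

\begin{definition}
A conjugacy class of $G$ is spherical if one of its $B$-orbits is dense in it.
\end{definition}

A homogeneous $G$-variety with a dense $B$-orbit has only finitely many
$B$-orbits. This is due to Brion and Vinberg in characteristic zero
(\cite{Bri,Vin}), and a proof in any characteristic is in \cite[\S 2]{knop}.
We shall use it in Theorem \ref{converse} only.

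\section{$B$-orbits and Bruhat cells}\label{cells}

For a conjugacy class $\O$ and $w\in W$ we put $\O(w)=\O\cap BwB$. This is a
locally closed $B$-stable subset of $\O$. We adopt the terminology of
\cite{gio2}.

\begin{definition}
The class $\O$ is quasi-spherical if $\O(w)$ is empty whenever $w^2\neq1$.
\end{definition}

Let $\tau_w\colon BwB\to T$ be the morphism $u\w tv\mapsto t$. Since
$U_w\w\subset\w U$, the element $\tau_w(y)$ is the only $t\in T$ such that
$y\in U\w tU$. Hence
\begin{equation}\label{tau}
\tau_w(b.y)=(\w^{-1}t\w)\,t^{-1}\,\tau_w(y)
\qquad\mbox{for $y\in BwB$, $t\in T$ and $b\in tU$.}
\end{equation}
The next two lemmas are consequences of this formula. The first one is
\cite[Theorem 5]{ccc}.

\begin{lemma}\label{lower}
If $x\in BwB$ then $\dim B.x\geq d(w)$.
\end{lemma}
\pf After conjugation by an element of $B$ we have $x\in\w B$. Then
$B_x\subset B\cap xBx^{-1}=TU_w$ by \eqref{inter}, and \eqref{tau} improves
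this to $B_x\subset T^wU_w$. The latter group has codimension
$\rk(1-w)+\ell(w)$ in $B$.\fine

\begin{lemma}\label{move}
Let $x\in BwB$ and let $s=s_\alpha$, where $\alpha\in\Delta$ and
$w\alpha\neq\alpha$. Then $P_\alpha.x$ meets $Bw'B$ for some
$w'\in\{sw,ws,sws\}$ different from $w$.
\end{lemma}
\pf By \eqref{mult}, the orbit $P_\alpha.x$ lies in the union of the cells of
$w$, $sw$, $ws$ and $sws$. Suppose that it lies in $BwB$, and let
$K=\langle X_\alpha,X_{-\alpha}\rangle\subset P_\alpha$. For $y\in K.x$ the
maps $c\mapsto\tau_w(x_{\pm\alpha}(c).y)$ are morphisms from the affine line to
a torus, so they are constant. Thus $\tau_w$ is constant on $K.x$. As $K$
contains $\alpha^\vee(k^*)$, formula \eqref{tau} gives
$\alpha^\vee(k^*)\subset T^w$. This means that $w\alpha^\vee=\alpha^\vee$,
contrary to $w\alpha\neq\alpha$.\fine

The effect of such a move on $d$ is given by a variant of
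\cite[Lemma 3.2]{results}.

\begin{lemma}\label{step}
Let $s=s_\alpha$, where $\alpha\in\Delta$, $w\alpha<0$ and $w^{-1}\alpha<0$.
Let $w'\in\{sw,ws,sws\}$ be different from $w$. Then $\ell(w')<\ell(w)$. If
$w'$ is an involution, then so is $w$, and $d(w)=d(w')+2$.
\end{lemma}
\pf Both $sw$ and $ws$ have length $\ell(w)-1$.

Assume that $w\alpha=-\alpha$. Then $s$ commutes with $w$, so $w'=sw=ws$ and
$(w')^2=w^2$. The elements $w$ and $w'$ agree on the stable hyperplane
$\alpha^\perp$, while $w\alpha=-\alpha$ and $w'\alpha=\alpha$. Therefore
$\rk(1-w)=\rk(1-w')+1$, and all the assertions follow.

Assume that $w\alpha\neq-\alpha$. Then $sw\alpha<0$, so $\ell(sws)=\ell(w)-2$.
On the other hand $(sw)^{-1}\alpha=-w^{-1}\alpha>0$. Thus $sw$ is not an
involution, and neither is its conjugate $ws$. So if $w'$ is an involution then
$w'=sws$. In that case $w$, being conjugate to $w'$, is an involution with
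$\rk(1-w)=\rk(1-w')$.\fine

\section{The dimension of a quasi-spherical class}\label{maximal}

In this section we bound $\dim\O(w)$ by induction on the length of $w$. The
starting point $\O(1)=\O\cap B$ is covered by Steinberg's inequality
(\cite{desing}, see also \cite[Proposition 1.2]{lusztig}), whose proof we
recall.

\begin{lemma}\label{steinberg}
Every conjugacy class $\O$ satisfies $2\dim(\O\cap B)\leq\dim\O$.
\end{lemma}
\pf Let ${\cal B}=G/B$. For $y\in\O$ let ${\cal B}_y$ be the set of fixed
points of $y$ in ${\cal B}$. It is non-empty, and its dimension $e$ does not
depend on $y$. Consider
$$Y=\{(y,p)\in\O\times{\cal B}~|~p\in{\cal B}_y\},\qquad
Z=\{(y,p,q)\in\O\times{\cal B}\times{\cal B}~|~p,q\in{\cal B}_y\}.$$
The projections of $Y$ to $\O$ and to ${\cal B}$, and that of $Z$ to $\O$, are
equivariant maps onto homogeneous spaces. Hence
$$\dim\O+e=\dim Y=N+\dim(\O\cap B),\qquad \dim Z=\dim\O+2e,$$
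and so $2\dim(\O\cap B)=\dim\O+\dim Z-2N$. We have to show that
$\dim Z\leq2N$.

The $G$-orbits in ${\cal B}\times{\cal B}$ are those of the pairs $(B,\w B)$
for $w\in W$. By \eqref{inter}, the orbit of $(B,\w B)$ has dimension
$N+\ell(w)$ and the fibre of $Z$ over this pair is $\O\cap TU_w$. Embed $G$ in
some $GL_m(k)$ so that $B$ is upper triangular and $T$ is diagonal. All the
elements of $\O$ have the same eigenvalues, so only finitely many $t\in T$
occur as the diagonal part of an element of $\O\cap B$. Thus $\O\cap TU_w$ lies
in finitely many cosets $tU_w$, and its dimension is at most $N-\ell(w)$. The
part of $Z$ above each of the finitely many orbits therefore has dimension at
most $2N$.\fine

\begin{proposition}\label{count}
Let $\O$ be quasi-spherical. If $\O(w)\neq\emptyset$ then
$$2\dim\O(w)\leq\dim\O+d(w).$$
\end{proposition}
\pf We use induction on $\ell(w)$, the case $w=1$ being Lemma \ref{steinberg}.
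Let $w\neq1$, choose $\alpha\in\Delta$ with $w\alpha<0$, and put $s=s_\alpha$.
As $w$ is an involution, we also have $w^{-1}\alpha<0$. By Lemma \ref{move},
$$\O(w)\subset\bigcup_{w'}P_\alpha.\O(w'),$$
where $w'$ runs over the elements of $\{sw,ws,sws\}\setminus\{w\}$ with
$\O(w')\neq\emptyset$. Since $\O(w')$ is $B$-stable, the set
$P_\alpha.\O(w')=\O(w')\cup(X_\alpha\s).\O(w')$ has dimension at most
$\dim\O(w')+1$. Hence $\dim\O(w)\leq\dim\O(w')+1$ for one of these $w'$.

By hypothesis $w'$ is an involution, so Lemma \ref{step} gives
$\ell(w')<\ell(w)$ and $d(w)=d(w')+2$. By induction,
$$2\dim\O(w)\leq2\dim\O(w')+2\leq\dim\O+d(w')+2=\dim\O+d(w).$$
\fine

A conjugacy class is irreducible, so exactly one of the sets $\O(w)$ is dense
in $\O$. We denote the corresponding element of $W$ by $z_\O$.

\begin{theorem}\label{direct}
A quasi-spherical class $\O$ is spherical, and $\dim\O=d(z_\O)$.
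\end{theorem}
\pf Since $\dim\O(z_\O)=\dim\O$, Proposition \ref{count} with $w=z_\O$ reads
$\dim\O\leq d(z_\O)$. For $x\in\O(z_\O)$, Lemma \ref{lower} gives
$d(z_\O)\leq\dim B.x\leq\dim\O$. Thus equality holds throughout, and $B.x$ is
dense in $\O$.\fine

\section{Tori in the centralizer}\label{tori}

We turn to the opposite implication. Lemmas \ref{move} and \ref{step} allow an
induction on $\ell(w)$ as long as some simple reflection shortens $w$ on both
sides. If a simple reflection shortens $w$ on one side only, we shall find a
non-central torus centralizing an element of $\O(w)$, and we shall pass to the
centralizer of this torus.

The first lemma makes this passage possible. Statements of the same kind are
in \cite{richardson} and, for standard Levi subgroups, in \cite[\S 3]{cost}.

\begin{lemma}\label{levi}
Let $M$ be the centralizer in $G$ of a subtorus $S$ of $T$. Two elements of $M$
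that are conjugate under $B$ are conjugate under $B\cap M$.
\end{lemma}
\pf Let $x$ and $b.x$ lie in $M$, with $b\in B$. Then $S$ and $b^{-1}Sb$ are
tori in $B_x^\circ$. By the conjugacy of maximal tori there is
$c\in B_x^\circ$ such that, for $g=bc$, the groups $S$ and $g^{-1}Sg$ lie in
one torus $T'$ of $B$. For $t\in S$, the elements $t$ and $g^{-1}tg$ of $T'$
have the same image in the commutative group $B/U$. They are equal because
$T'\cap U=1$. Hence $g\in B\cap M$, and $g.x=b.x$.\fine

The torus is obtained from the action of a stabilizer on $P_\alpha/B$, a device
familiar from \cite{RS,knop}.

\begin{lemma}\label{torus}
Let $\O$ be a class with finitely many $B$-orbits, and let
$\O(w)\neq\emptyset$. Suppose that $w\alpha<0$ and $w^{-1}\alpha>0$ for some
$\alpha\in\Delta$. Then some element of $\O(w)$ is centralized by a subtorus of
$T$ that is not central in $G$.
\end{lemma}
\pf Put $s=s_\alpha$ and $P=P_\alpha$. We first observe that
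\begin{equation}\label{oneside}
P_y\subset B\qquad\mbox{if $y\in B\sigma B$, $\sigma\in W$ and
$\ell(s\sigma)\neq\ell(\sigma s)$.}
\end{equation}
Indeed, let $p\in P\setminus B=BsB$. If $\sigma s<\sigma<s\sigma$, then
\eqref{mult} gives $py\in Bs\sigma B$ and $yp\in B\sigma B\cup B\sigma sB$, so
$py\neq yp$. The case $s\sigma<\sigma<\sigma s$ is symmetric.

By hypothesis $ws<w<sw$. The positive root $w^{-1}\alpha$ is different from
$\alpha$, so $(ws)^{-1}\alpha=sw^{-1}\alpha>0$, that is, $ws<sws$. Choose
$x\in\O\cap B\w$, which is possible because every $B$-orbit in $BwB$ meets
$B\w$. Then $\s.x\in BsB\cdot BwsB=BswsB$. Since $\ell(sw)\neq\ell(ws)$, we may
apply \eqref{oneside} to $x$ with $\sigma=w$ and to $\s.x$ with $\sigma=sws$.
We obtain
$$P_x\subset B\cap\s^{-1}B\s=TU_s.$$
Hence $P_x^\circ=SV$, where $S$ is a torus and $V$ is a subgroup of $U_s$.

The $B$-orbits in $P.x$ correspond to the double cosets in
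$B\backslash P/P_x$, and so to the $P_x$-orbits in $P/B\cong{\mathbb P}^1$.
They are finite in number, so $P_x^\circ$ acts non-trivially on $P/B$. Since
$V$ acts trivially, $S$ does not, and therefore $S$ is not central in $G$.
Conjugating $x$ and $S$ by a suitable element of $B$, we arrange that
$S\subset T$.\fine

\begin{theorem}\label{converse}
A spherical class is quasi-spherical.
\end{theorem}
\pf A spherical class has finitely many $B$-orbits (\S\ref{prelim}). So it
suffices to prove that $w^2=1$ whenever $\O$ has finitely many $B$-orbits and
$\O(w)\neq\emptyset$. We argue by induction on $\dim G$ and, for a given $G$,
on $\ell(w)$. We may assume that $w\neq1$. Choose $\alpha\in\Delta$ with
$w\alpha<0$ and put $s=s_\alpha$.

Suppose that $w^{-1}\alpha<0$. By Lemma \ref{move} we have
$\O(w')\neq\emptyset$ for some $w'\in\{sw,ws,sws\}\setminus\{w\}$. By Lemma
\ref{step} the element $w'$ is shorter than $w$, so it is an involution by
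induction. The same lemma then shows that $w$ is an involution.

Suppose that $w^{-1}\alpha>0$. By Lemma \ref{torus} some $x\in\O(w)$ lies in
the centralizer $M$ of a non-central subtorus of $T$. The group $M$ is
connected and reductive, $\dim M<\dim G$, and $B_M=B\cap M$ is a Borel subgroup
of $M$ containing $T$. By Lemma \ref{levi} the class $M.x\subset\O$ has
finitely many $B_M$-orbits. Let $\sigma\in N_M(T)/T\subset W$ be such that
$x\in B_M\sigma B_M$. By induction $\sigma^2=1$. As
$B_M\sigma B_M\subset B\sigma B$, we have $\sigma=w$.\fine

We can now assemble the two implications. The third condition below is the
dimension formula of \cite{ccc,gio1,lu,cost}.

\begin{theorem}\label{main}
Let $G$ be a connected reductive algebraic group over an algebraically closed
field of arbitrary characteristic. For a conjugacy class $\O$ of $G$ the
following conditions are equivalent:
\begin{enumerate}
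\item $\O$ is spherical;
\item $\O\subset\bigcup_{w^2=1}BwB$;
\item $\dim\O=\ell(z_\O)+\rk(1-z_\O)$.
\end{enumerate}
\end{theorem}
\pf Theorem \ref{converse} shows that 1 implies 2, and Theorem \ref{direct}
shows that 2 implies 3. If 3 holds, every $B$-orbit in $\O(z_\O)$ is dense in
$\O$ by Lemma \ref{lower}, so 1 holds.\fine

\end{document}
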